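\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\sM}{\mathsf M}
\newcommand{\fo}{\mathfrak o}
\newcommand{\RG}{R\Gamma}
\newcommand{\RHom}{R\mathrm{Hom}}
\newcommand{\sHom}{R\underline{\mathrm{Hom}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Poincaré duality for the homology of Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
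\subjclass[2020]{37D20; 22A22, 55N30}
\keywords{groupoid homology, Smale spaces, Poincaré duality, dualizing complex, cohomology manifolds}

\begin{document}

\begin{abstract}
Proietti and Yamashita identified the homology of a Smale space with the twisted cohomology of the underlying space when the unstable sets are Euclidean. We prove a duality theorem with no assumption on the unstable sets: Putnam's homology of any non-wandering Smale space is the cohomology of the mapping torus with coefficients in a leafwise dualizing complex. For groupoids with acyclic orbits the mapping torus is not needed. We show that duality with an orientation sheaf holds for all coefficients exactly when the unstable sets are cohomology manifolds. Finally, we construct a Smale space with contractible unstable sets for which Putnam's question on Čech cohomology has a negative answer, even after twisting by an orientation sheaf.
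\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

In this paper we establish Poincaré duality for the homology of all non-wandering Smale spaces, and we determine when it takes its classical form.

Smale spaces are topological models for the basic sets of Axiom A diffeomorphisms. To a non-wandering Smale space $(X,\phi)$, Putnam \cite{Put14} attached groups $H^s_k(X,\phi)$ which extend Krieger's dimension group. Proietti and Yamashita \cite{PY3} proved that they are the Crainic--Moerdijk homology groups \cite{CM} of the étale groupoid $G$ obtained by restricting the unstable equivalence relation to a transversal.

Putnam asked whether, for contractible unstable sets, his groups agree with the Čech cohomology of $X$ after a change of degrees \cite[Question 8.3.2]{Put14}. Non-orientable solenoids show that some twist is needed \cite{APS,Cha}. The most general positive result that we know is \cite[Theorem B]{PY4}, which applies to principal groupoids whose range map is a bundle with fibre $\R^n$. For a Smale space with Euclidean unstable sets it reads
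\begin{equation}\label{eq:PY}\tag{$*$}
H^s_k(X,\phi)\cong H^{n-k}(X,o),
\end{equation}
where $o$ is the sheaf of integers twisted by the orientations of the unstable sets. A closely related duality for tilings is due to Walton \cite{Wal}.

In general the unstable sets are fractals, and they need not be connected. We therefore replace $o$ by a dualizing complex. A $G$-sheaf $\cS$ determines a complex of sheaves $f^!\cS$ on $X$, where $f$ stands for the projection of $X$ to its space of unstable sets. Over a product $U\times S$ of a local unstable set and a local stable set, its complex of sections is $\RHom(\RG_c(U),\RG(S,\cS))$. Thus it consists of Borel--Moore chains in the unstable direction and of cochains in the stable direction. The same construction applies to the mapping torus $M_\phi$ with its weak unstable lamination, whose étale groupoid is the Ruelle groupoid $G\rtimes\Z$. We write $f_M^!$ in this case.

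\begin{theoremA}[Theorem \ref{thm:main}]\label{A}
Let $(X,\phi)$ be any non-wandering Smale space. For every $(G\rtimes\Z)$-sheaf $\cS$ there is a natural isomorphism
\[
H_k(G\rtimes\Z,\cS)\cong H^{-k}(M_\phi,f_M^!\cS).
\]
In particular, if $\phi$ acts on the constant sheaf $\Z[z^{\pm1}]$ through multiplication by $z$, then
\[
H^s_k(X,\phi)\cong H^{-k}(M_\phi,f_M^!\Z[z^{\pm1}]).
\]
\end{theoremA}

For Euclidean unstable sets the last formula reduces to \eqref{eq:PY}, see Remark \ref{rem:recover}. The full shift shows that $M_\phi$ cannot in general be replaced by $X$. Over a field $\Lambda$, however, $H_k(G,\Lambda)$ is the sum of the finite dimensional $\phi$-invariant subspaces of $H^{-k}(X,f^!\Lambda)$ (Corollary \ref{cor:field}). Under Putnam's hypothesis the space $X$ suffices, and this holds for groupoids in general.

\begin{theoremA}[Theorem \ref{thm:acyclic}]\label{B}
Let an étale groupoid $G$ act freely and properly on a space $E$, with quotient $X$. Suppose that the fibres of $E\to G^{(0)}$ are acyclic, for instance contractible, and that their compact subsets have product neighbourhoods. Then
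\[
H_k(G,\cS)\cong H_c^{-k}(X,f^!\cS)
\]
for every $G$-sheaf $\cS$.
\end{theoremA}

Next we find the exact class of Smale spaces for which \eqref{eq:PY} holds with all coefficients. No connectivity assumption is made.

\begin{theoremA}[Theorem \ref{thm:manifold}]\label{C}
For a non-wandering Smale space and $n\ge0$, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a $G$-sheaf $\fo$, locally isomorphic to $\Z$, such that $H_k(G,\cS)\cong H^{n-k}(X,f^*(\cS\otimes\fo))$ for all $k$ and all $G$-sheaves $\cS$.
\item[(b)] Every unstable set has the compactly supported cohomology of $\R^n$.
\item[(c)] Every unstable set is a cohomology $n$-manifold.
\end{enumerate}
\end{theoremA}

One might still hope that contractibility implies \eqref{eq:PY} for constant coefficients. It does not, so orientation is not the only obstruction in Putnam's question.

\begin{theoremA}[Theorem \ref{thm:tree}]\label{D}
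There is a mixing Smale space whose unstable sets are $\R$-trees, with
\[
H^s_0(X,\phi)\cong\Z[1/3],\quad H^s_k(X,\phi)=0\ \ (k\ne0),\qquad
\check H^0(X)\cong\Z,\quad \check H^1(X)\cong\Z[1/2]\oplus\Z.
\]
It satisfies \eqref{eq:PY} for no integer $n$ and no sheaf $o$ locally isomorphic to $\Z$.
\end{theoremA}

The proof of Theorem \ref{A} filters the nerve of the unstable equivalence relation by the size of its simplices, as in the Vietoris--Rips construction. At large scales this gives groupoid homology, and at small scales it gives the cohomology of $f^!\cS$. Since $\phi$ shifts the scale, the difference between the two is a module over Laurent series in $\phi^{-1}$, on which $1-\phi$ is invertible. Power series in the dynamics were used in a similar way by Hernández-Corbato, Ruiz del Portal and Sánchez-Gabites \cite{HRS} to compare an attractor with its basin. Theorems \ref{A} and \ref{C} also have counterparts for hyperbolic groups, due to Bestvina and Mess \cite{BM} and to Bestvina \cite{Bes}. We do not use their results. In $K$-theory, a duality for Smale spaces which likewise involves the Ruelle groupoids was found in \cite{KPW}.

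Section \ref{sec:prelim} sets up the duality map. Sections \ref{sec:acyclic} and \ref{sec:main} contain the proofs of Theorems \ref{B} and \ref{A}. Theorem \ref{C} is proved in Section \ref{sec:manifold}, and the example occupies Section \ref{sec:tree}.

\section{Preliminaries}\label{sec:prelim}

All spaces are second countable, locally compact, Hausdorff and of finite covering dimension. We write $D(Y)$ for the derived $\infty$-category of sheaves of abelian groups on $Y$. We use the six operations, with proper base change and the projection formula, as in \cite{KS}; see \cite{Vol,Sch} for their $\infty$-categorical form. Functors, limits and colimits are derived, and $|A_\bullet|$ is the colimit (total complex) of a simplicial object. Cohomology means sheaf cohomology, with coefficients in $\Z$ if none are shown, and $H_k=H^{-k}$ for complexes.

\subsection{Groupoids and their homology}

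Let $G$ be an étale groupoid with unit space $T$ and nerve $G^{(\bullet)}$. The category of equivariant complexes is $D(G)=\lim D(G^{(\bullet)})$. The forgetful functor to $D(T)$ preserves colimits and detects isomorphisms. For $F\in D(G)$ put
\[
\cH(G,F)=|\RG_c(G^{(\bullet)},F)|.
\]
This functor preserves colimits, and its homology groups are the groups $H_k(G,F)$ of \cite{CM}.

Let $Y$ be a $G$-space with anchor map $\rho_Y\colon Y\to T$. The six operations commute with pullback along local homeomorphisms, so they are defined on equivariant complexes. We have $\cH(G,\rho_{Y!}F)=\cH(G\ltimes Y,F)$ directly from the definition. If the action is free and proper, then $D(G\ltimes Y)=D(G\backslash Y)$. We then write $f_!,f^*,f^!$ for the functors between $D(G\backslash Y)$ and $D(G)$ given by $\rho_{Y!},\rho_Y^*,\rho_Y^!$. Morita invariance \cite[Corollary 4.6]{CM} and the projection formula give
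\begin{equation}\label{eq:proj}
\cH(G,f_!F\otimes F')\cong\RG_c(G\backslash Y,F\otimes f^*F').
\end{equation}

\subsection{Dualizing complexes}

Fix a $G$-sheaf $\cS$. The counits $h_!h^!\to\mathrm{id}$ make $Y\mapsto\rho_{Y!}\rho_Y^!\cS$ a covariant functor from $G$-spaces to $D(G)$. After forgetting the action, it is functorial for all continuous maps over $T$. Set
\[
\sM(Y)=\cH(G,\rho_{Y!}\rho_Y^!\cS).
\]
For a free and proper $G$-space $E$ with quotient $X$, the anchor map induces
\begin{equation}\label{eq:dual}
\RG_c(X,f^!\cS)=\sM(E)\longrightarrow\sM(T)=\cH(G,\cS).
\end{equation}
We call this the \emph{duality map}.

\begin{lemma}\label{lem:cont}
Let $Y$ be a free and proper $G$-space.
\begin{enumerate}
\item[(i)] If $Y$ is an increasing union of invariant open sets $Y_m$, then $\varinjlim\sM(Y_m)\cong\sM(Y)$.
\item[(ii)] If $Z_m\subset Y$ are the preimages of a decreasing sequence of compact sets $L_m\subset G\backslash Y$, then $\sM(\bigcap Z_m)\cong\varprojlim\sM(Z_m)$.
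\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\sM(Y_m)=\RG_c(G\backslash Y_m,f^!\cS)$, where $f^!\cS$ is restricted from $G\backslash Y$, and $\RG_c$ commutes with increasing open unions. In (ii) we have $\sM(Z_m)=\RHom(\Z_{L_m},f^!\cS)$, and $\varinjlim\Z_{L_m}=\Z_{\bigcap L_m}$.
\end{proof}

\begin{lemma}\label{lem:prod}
Let $q\colon U\times S\to S$ be the projection and $F\in D(S)$. With $K\subset U$ and $L\subset S$ ranging over compact sets,
\[
q_!q^!F\cong\varinjlim_K\sHom(\RG(K),F),\qquad
\RG_c(U\times S,q^!F)\cong\varinjlim_{K,L}\RHom(\RG(K),\RG_L(S,F)).
\]
The counit $q_!q^!F\to F$ is induced by the maps $\Z\to\RG(K)$.
\end{lemma}

\begin{proof}
The left sides are the colimits of $q_*\sHom(\Z_{K\times S},q^!F)$ and of $\RHom(\Z_{K\times L},q^!F)$. Now use the adjunction between $q_!$ and $q^!$, and the equality $q_!\Z_{K\times L}=\RG(K)\otimes\Z_L$, which holds for every closed $L\subset S$.
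\end{proof}

Let $E$ be a $G$-space with anchor $\rho$. We call the fibres $W_t=\rho^{-1}(t)$ its \emph{leaves}. A \emph{tube} is an open subset of $E$ identified with a product $U\times S$, with $S\subset T$ open, so that $\rho$ becomes the projection. We say that $E$ \emph{has enough tubes} if $\rho$ is surjective and each compact subset of a leaf lies in a tube.

\subsection{Smale spaces}\label{sec:smale}

Let $(X,\phi)$ be a non-wandering Smale space with bracket $[\cdot,\cdot]$. The facts below can be found in \cite{Put96,PS,Put14}, and $X$ is finite dimensional by \cite{Man}. For a fixed small $\epsilon>0$ put
\[
V_0=\{(x,y):d(x,y)<\epsilon,\ [x,y]=x\},\qquad K_0=\{(x,y):d(x,y)\le\epsilon,\ [x,y]=x\},
\]
and let $V_m$, $K_m$ be their images under $\phi^m\times\phi^m$, for $m\in\Z$. The unstable equivalence relation $R$ is a locally compact groupoid in which $V_m$ is open and $K_m$ is compact. We have
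\begin{equation}\label{eq:scales}
K_{m-1}\subset V_m\subset K_m,\qquad\bigcup_mV_m=R,\qquad\bigcap_mK_m=X,
\end{equation}
where $X$ is identified with the diagonal. The open sets $B_m(x)=\{y:(x,y)\in V_m\}$ exhaust the unstable set of $x$.

The space $X$ is a finite union of clopen \emph{mixing components}, on each of which a power of $\phi$ is mixing. Choose a finite invariant set of periodic points meeting all of them. Let $T$ be the union of their stable sets, with its intrinsic locally compact topology. Then $G=R|_T$ is étale, and it is minimal over each mixing component. It acts freely and properly on
\[
E=T\times_XR=\{(t,x)\in T\times X:t\sim_ux\},\qquad\rho(t,x)=t,
\]
with quotient $X$. The leaves are the unstable sets. There are enough tubes, because $(x,s)\mapsto(s,\phi^m[\phi^{-m}x,\phi^{-m}s])$ defines a tube $B_m(t)\times S$ when $S$ is a small neighbourhood of $t$. The map $\phi$ acts compatibly on $T$, $G$ and $E$. Finally, by \cite[Theorem A]{PY3},
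\begin{equation}\label{eq:compare}
H^s_k(X,\phi)\cong H_k(G,\Z).
\end{equation}

\section{Duality for acyclic leaves}\label{sec:acyclic}

Call a nonempty space \emph{acyclic} if every nonempty compact subset $K$ lies in a compact subset $K'$ for which the restriction $\tilde H^\bullet(K')\to\tilde H^\bullet(K)$ in reduced cohomology is zero. Contractible spaces are acyclic: take for $K'$ the track of $K$ under a contraction.

\begin{theorem}\label{thm:acyclic}
Let $G$ be an étale groupoid and $E$ a free and proper $G$-space with enough tubes and acyclic leaves. Put $X=G\backslash E$. For every $G$-sheaf $\cS$, the duality map is an isomorphism
\[
H_c^{-k}(X,f^!\cS)\cong H_k(G,\cS).
\]
\end{theorem}

\begin{proof}
We show that $\rho_!\rho^!\cS\to\cS$ is an isomorphism at each $t\in T$. Put $W=W_t$. For a nonempty open $U\subset W$, let $N(U)$ be the fibre of the composite
\[
\RG_c(U,(\rho^!\cS)|_W)\to\RG_c(W,(\rho^!\cS)|_W)=(\rho_!\rho^!\cS)_t\to\cS_t.
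\]
We need $N(W)=0$. As $N(W)$ is the filtered colimit of the $N(U)$ with $U$ relatively compact, it suffices to show that each such $N(U)\to N(W)$ is zero.

Write $\tilde C(K)$ for the cofibre of $\Z\to\RG(K)$. Put $K=\overline U$ and use acyclicity twice to choose $K\subset K'\subset K''$. Since $\Z$ has global dimension one, a composite of two maps of complexes which vanish on cohomology is zero in the derived category. Hence $\tilde C(K'')\to\tilde C(K)$ is zero.

Choose a tube $U'\times S$ with $K''\subset U'\subset W$. By base change and Lemma \ref{lem:prod}, for every nonempty open $U_1\subset U'$ we have, naturally in $U_1$,
\[
N(U_1)\cong\varinjlim_{K_1\subset U_1}\sHom(\tilde C(K_1),\cS)_t.
\]
Thus $N(U)\to N(U')$ factors through the zero map $\sHom(\tilde C(K),\cS)_t\to\sHom(\tilde C(K''),\cS)_t$.
\end{proof}

\begin{remark}\label{rem:mfd}
If the leaves are $n$-manifolds, then $f^!\cS\cong f^*\cS\otimes o[n]$, where $o$ is the leafwise orientation sheaf \cite[Section 3.3]{KS}. In the setting of \cite[Theorem B]{PY4} one takes $E=\tilde G^T$, where $\tilde G$ is the given principal groupoid and $T$ its transversal. This is an $\R^n$-bundle over $T$, so that theorem is a special case of Theorem \ref{thm:acyclic}.
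\end{remark}

\section{Duality for Smale spaces}\label{sec:main}

From now on we use the notation of Section \ref{sec:smale}. We make no assumption on the unstable sets.

\subsection{Simplices of bounded size}

Fix a $G$-sheaf $\cS$. Let $E_p=E\times_T\dots\times_TE$, with $p+1$ factors. Its points are the tuples $(t;x_0,\dots,x_p)$ with $x_i\sim_ut$. These free and proper $G$-spaces form a simplicial $G$-space augmented to $T$, and $G\backslash E_\bullet$ is the nerve $R^{(\bullet)}$. Let $V_{m,p}\subset K_{m,p}\subset E_p$ consist of the tuples with all pairs $(x_i,x_j)$ in $V_m$, respectively in $K_m$. These are simplicial subspaces. They contain the diagonal copy of $E$, regarded as a constant simplicial space. Setting $C_m=|\sM(V_{m,\bullet})|$, we obtain a factorization of the duality map:
\[
\sM(E)\to\cdots\to C_{m}\to C_{m+1}\to\cdots\to\sM(T).
\]

The dimension of $E_p$ may grow with $p$, but the following bound does not.

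\begin{lemma}\label{lem:bound}
Put $d=\dim T+2$. For every $p$ and every invariant open set $V\subset E_p$, we have $H^j(\sM(V))=0$ for $j>d$.
\end{lemma}

\begin{proof}
Call an open set $O\subset R^{(p)}$ good if $H_c^j(O,f^!\cS)=0$ for $j>d$. Fibre products of tubes are tubes, and $E_p\to R^{(p)}$ is a local homeomorphism. So $R^{(p)}$ is covered by charts $U\times S$ on which $f^!\cS=q^!\cS$. In Lemma \ref{lem:prod}, the complex $\RG(K)$ has cohomology in degrees $\ge0$, and $\RG_L(S,\cS)$ in degrees $\le\dim T+1$. Hence every open box $U'\times S'$ in such a chart is good.

An increasing union of good sets is good. By Mayer--Vietoris, $O\cup O'$ is good if $O$, $O'$ and $O\cap O'$ are. The boxes in one chart are closed under intersection, so all open subsets of a chart are good. The same two rules then show that all open sets are good.
\end{proof}

\begin{proposition}\label{prop:limits}
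The maps above induce isomorphisms
\[
\varinjlim_{m\to+\infty}C_m\cong\sM(T),\qquad\sM(E)\cong\varprojlim_{m\to-\infty}C_m.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:scales} and Lemma \ref{lem:cont}(i), the colimit of the $C_m$ is $|\sM(E_\bullet)|$. If we forget the action, the section $t\mapsto(t,t)$ of $\rho$ gives an extra degeneracy of the augmented simplicial space $E_\bullet\to T$. Every functor takes such a split simplicial object to a colimit diagram. Therefore $|\rho_{E_\bullet!}\rho_{E_\bullet}^!\cS|\to\cS$ is an isomorphism in $D(T)$, and hence in $D(G)$. Applying $\cH(G,-)$ proves the first assertion.

For fixed $p$, the towers $(V_{m,p})_m$ and $(K_{m,p})_m$ are interleaved. Each $K_{m,p}$ is the preimage of a compact subset of $R^{(p)}$, and their intersection is $E$. Lemma \ref{lem:cont}(ii) gives
\[
\sM(E)\cong\varprojlim_m\sM(V_{m,p}),
\]
compatibly with the simplicial structure. It remains to exchange the limit with $|\cdot|$.

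Let $|A_\bullet|_r$ denote the total complex of the part of simplicial degree at most $r$. It is a finite colimit, so it commutes with limits. If all $A_p$ have cohomology in degrees $\le d$, then the cofibre of $|A_\bullet|_r\to|A_\bullet|$ has cohomology in degrees $\le d-r-1$. The limit of a tower raises such a bound by at most one. By Lemma \ref{lem:bound}, the cofibre of $\sM(E)\to\varprojlim C_m$ therefore has cohomology in degrees $\le d-r$. Since $r$ is arbitrary, it is zero.
\end{proof}

Suppose now that $\cS$ is a $(G\rtimes\Z)$-sheaf, that is, a $G$-sheaf with a compatible action of $\phi$. We write $\tau$ for the action of $\phi^{-1}$, and $Q$ for the cofibre of the duality map \eqref{eq:dual} of $G$.

\begin{proposition}\label{prop:laurent}
The action of $\Z[\tau^{\pm1}]$ on each $H_k(Q)$ extends to an action of the ring $\Z((\tau))=\Z[[\tau]][\tau^{-1}]$.
\end{proposition}

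\begin{proof}
The automorphism $\phi^{-1}$ of $(G,\cS,E_\bullet)$ maps $V_{0,\bullet}$ onto its subspace $V_{-1,\bullet}$. It therefore gives an endomorphism $\tau$ of $C=C_0$, and
\[
\sM(E)\to C\to\sM(T)
\]
are maps of complexes of $\Z[\tau]$-modules, with $\tau$ invertible on the outer terms. The isomorphisms $\phi^m\colon C\to C_m$ identify the sequence $(C_m)$ with $\cdots\xrightarrow{\tau}C\xrightarrow{\tau}C\xrightarrow{\tau}\cdots$. So Proposition \ref{prop:limits} says that
\[
\sM(T)\cong C[\tau^{-1}],\qquad\sM(E)\cong\varprojlim(C,\tau).
\]
The cofibre of $\varprojlim(C,\tau)\to C$ is the limit of the cofibres of $\tau^m\colon C\to C$. This is the derived completion
\[
\hat C=\varprojlim_m C\otimes_{\Z[\tau]}\Z[\tau]/(\tau^m),
\]
which is a complex of $\Z[[\tau]]$-modules. Inverting $\tau$ in the triangle $\sM(E)\to C\to\hat C$ gives $Q\cong\hat C[\tau^{-1}]$.
\end{proof}

\subsection{The mapping torus}

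Let $G\rtimes\Z$ act on $E\times\R$, with $G$ acting on the first factor and the generator of $\Z$ acting by $(e,u)\mapsto(\phi e,u-1)$. This action is free and proper. Its quotient is the compact space $M_\phi=(X\times\R)/\Z$, and we let $f_M^!\colon D(G\rtimes\Z)\to D(M_\phi)$ be the corresponding functor.

\begin{theorem}\label{thm:main}
Let $(X,\phi)$ be a non-wandering Smale space. For every $(G\rtimes\Z)$-sheaf $\cS$, the duality map is an isomorphism
\[
H^{-k}(M_\phi,f_M^!\cS)\cong H_k(G\rtimes\Z,\cS).
\]
In particular $H^s_k(X,\phi)\cong H^{-k}(M_\phi,f_M^!\Z[z^{\pm1}])$, where $G$ acts trivially on $\Z[z^{\pm1}]$ and $\phi$ acts by $z$.
\end{theorem}

\begin{proof}
The projection $\pi\colon E\times\R\to E$ is $(G\rtimes\Z)$-equivariant, and $\pi_!\pi^!\to\mathrm{id}$ is an isomorphism. So the cofibre of the duality map in the statement is $\cH(G\rtimes\Z,\mathcal Q)$, where $\mathcal Q\in D(G\rtimes\Z)$ is the cofibre of $\rho_!\rho^!\cS\to\cS$. Note that $\cH(G,\mathcal Q)=Q$.

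The spectral sequence \cite[Theorem 4.4]{CM} for the homomorphism $G\rtimes\Z\to\Z$ amounts to the long exact sequence
\[
\cdots\to H_k(G,F)\xrightarrow{1-\tau}H_k(G,F)\to H_k(G\rtimes\Z,F)\to H_{k-1}(G,F)\to\cdots.
\]
Since $1-\tau$ is a unit of $\Z((\tau))$, Proposition \ref{prop:laurent} gives $H_\bullet(G\rtimes\Z,\mathcal Q)=0$. This proves the first assertion.

For $F=\Z[z^{\pm1}]$ we have $H_k(G,F)=H_k(G,\Z)\otimes\Z[z^{\pm1}]$, with the diagonal action of $\phi$. On this group $1-\tau$ is injective with cokernel $H_k(G,\Z)$. The second assertion now follows from \eqref{eq:compare}.
\end{proof}

\begin{remark}\label{rem:recover}
If the unstable sets are $n$-manifolds, Remark \ref{rem:mfd} shows that $f_M^!\Z[z^{\pm1}]$ is the direct image with proper supports of $o[n+1]$ under the covering $X\times\R\to M_\phi$. Its cohomology in degree $-k$ is $H_c^{n+1-k}(X\times\R,o)\cong H^{n-k}(X,o)$, so we recover \eqref{eq:PY}.
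\end{remark}

\begin{remark}
By adjunction, Theorem \ref{thm:main} can be written as
\[
H_k(G\rtimes\Z,\cS)\cong\mathrm{Ext}^{1-k}_{G\rtimes\Z}(\rho_!\Z,\cS),
\]
and the stalks of $\rho_!\Z$ are the complexes $\RG_c(W_t)$. This resembles Bieri--Eckmann duality \cite{BE} combined with the Bestvina--Mess description \cite{BM} of $H^\bullet(\Gamma,\Z\Gamma)$ through the boundary of a hyperbolic group $\Gamma$. See \cite{Nek} for Ruelle groupoids as hyperbolic groupoids.
\end{remark}

\subsection{Field coefficients}

\begin{corollary}\label{cor:field}
Let $\Lambda$ be a field. The duality map $H^{-k}(X,f^!\Lambda)\to H_k(G,\Lambda)$ restricts to an isomorphism from the sum of all finite dimensional $\phi$-invariant subspaces onto $H_k(G,\Lambda)$.
\end{corollary}

\begin{proof}
Putnam's homology is computed by a double complex with finitely many nonzero terms, each a subquotient of a dimension group of finite rank \cite[Section 5.1]{Put14}. By \eqref{eq:compare}, each $H_k(G,\Z)$ is thus a subquotient of some $\Q^r$. The universal coefficient theorem shows that $H_k(G,\Lambda)$ is finite dimensional, so it is a torsion $\Lambda[\tau]$-module.

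For $\cS=\Lambda$ the proof of Proposition \ref{prop:laurent} is $\Lambda$-linear, so the $H_k(Q)$ are vector spaces over $\Lambda((\tau))$. Hence the maps $H_k(G,\Lambda)\to H_k(Q)$ vanish, and we get exact sequences
\[
0\to H_{k+1}(Q)\to H^{-k}(X,f^!\Lambda)\to H_k(G,\Lambda)\to0.
\]
Every nonzero polynomial in $\tau$ is invertible on the left term. By the snake lemma, the torsion submodule of the middle term maps isomorphically onto the right term.
\end{proof}

\begin{example}
The full shift on two symbols is a product $X=U\times S$ of two Cantor sets. By Lemma \ref{lem:prod}, $H^0(X,f^!\Z)=\mathrm{Hom}(C(U,\Z),C(S,\Z))$. This group is uncountable, whereas $H_0^s(X,\phi)=\Z[1/2]$. So acyclicity cannot be dropped from Theorem \ref{thm:acyclic}. For $\Lambda=\Q$, the subspace in Corollary \ref{cor:field} is spanned by the uniform Bernoulli measure on $U$.
\end{example}

\section{Cohomology manifolds}\label{sec:manifold}

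We use the usual notion of a cohomology manifold \cite[Chapter I]{Bor} in the following form. An \emph{$n$-orientation} of a space $O$ is a homomorphism $\int\colon H_c^\bullet(O)\to\Z$, zero outside degree $n$, such that every open neighbourhood $U$ of a point of $O$ contains an open neighbourhood $V$ of that point for which
\begin{equation}\label{eq:orient}
\textstyle\int\text{ maps the image of }H_c^\bullet(V)\to H_c^\bullet(U)\text{ isomorphically onto }\Z.
\end{equation}
A \emph{cohomology $n$-manifold} is a space covered by open sets that admit $n$-orientations. An orientation is surjective on $H^n_c$ of every nonempty open subset. Hence \eqref{eq:orient} persists when $V$ is replaced by a smaller nonempty open set and $U$ by a larger open subset of $O$.

\begin{theorem}\label{thm:manifold}
For a non-wandering Smale space and $n\ge0$, the following are equivalent.
\begin{enumerate}
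\item[(a)] There is a $G$-sheaf $\fo$, locally isomorphic to $\Z$, such that $H_k(G,\cS)\cong H^{n-k}(X,f^*(\cS\otimes\fo))$ for all $k$ and all $G$-sheaves $\cS$.
\item[(b)] $H_c^\bullet(W)\cong H_c^\bullet(\R^n)$ for every unstable set $W$.
\item[(c)] Every unstable set is a cohomology $n$-manifold.
\end{enumerate}
\end{theorem}

The isomorphisms in (a) are not assumed to be natural. The main point is that the global condition (b) implies the local condition (c). We prepare for this with two lemmas.

\begin{lemma}\label{lem:local}
If \textup{(b)} holds, then $\fo=f_!\Z[n]$ is a $G$-sheaf locally isomorphic to $\Z$.
\end{lemma}

\begin{proof}
By base change, $\fo$ is a sheaf with stalks $H_c^n(W_t)\cong\Z$. A tube containing $\{x:(t,x)\in K_m\}$ also contains the corresponding sets for nearby $t$. So there are countably many tubes such that each compact subset of a leaf lies in one of them. For a tube $U\times S$, every element of the countable group $H_c^n(U)$ gives a section of $\fo$ over $S$. Thus countably many local sections represent all germs of $\fo$.

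The supports of these sections are locally closed and cover $T$. By Baire's theorem, every nonempty open subset of $T$ contains a nonempty open set $S$ with a nowhere vanishing section $s$. For $t\in S$, let $\nu(t)$ be the index of $\Z s_t$ in $\fo_t$. Near $t$ we can write $s=\nu(t)s'$, so $\nu(t)$ divides $\nu(t')$ for $t'$ near $t$. The sets $\{\nu\le N\}$ are therefore closed in $S$, and $\nu$ is bounded on some nonempty open subset. Near a point where $\nu$ attains its maximum on that subset, $\nu$ is constant and $s'$ generates every stalk.

Hence the open set on which $\fo$ is locally isomorphic to $\Z$ is dense. It is $G$-invariant, so it equals $T$ by minimality over each mixing component.
\end{proof}

\begin{lemma}\label{lem:thom}
Assume \textup{(b)}. Let $W$ be an unstable set, with diagonal $\Delta\subset W\times W$, and fix an isomorphism $\int\colon H_c^n(W)\to\Z$. There is a class $\theta\in H^n_\Delta(W\times W)$ whose restriction to every slice $\{y\}\times W$ has integral $1$.
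\end{lemma}

\begin{proof}
Let $p_1\colon R\to X$ be the first projection, and put $L=p_1^*f^*\fo$. Base change gives $p_{1!}\Z[n]=f^*\fo$, and canonically $\fo\otimes\fo=\Z$. As $X$ is compact, we obtain a $\phi$-equivariant isomorphism
\[
H_c^n(R,L)\cong H^0(X,\Z).
\]
Let $\eta$ correspond to $1$. It is $\phi$-invariant. We use this to shrink its support to the diagonal.

We have $H_c^n(R,L)=\varinjlim H^n_{K_m}(R,L)$. By invariance, $\eta$ has a lift $\eta_0\in H^n_{K_0}(R,L)$, and each $\eta_m=\phi^m_*\eta_0\in H^n_{K_m}(R,L)$ is also a lift. Choose $a\ge0$ such that $\eta_{-1}$ and $\eta_0$ have the same image in $H^n_{K_a}(R,L)$. Then $\eta_{m-a-1}$ and $\eta_{m-a}$ have the same image in $H^n_{K_m}(R,L)$ for every $m$. These images form an element of $\varprojlim_mH^n_{K_m}(R,L)$.

Since $\bigcap K_m=X$, we have $\RG_X(R,L)=\varprojlim\RG_{K_m}(R,L)$. By the Milnor exact sequence, our element lifts to $H^n_X(R,L)$. Pull this lift back to $W\times W$, where $L$ is constant with value $H_c^n(W)$ and is trivialized by $\int$. The resulting class $\theta$ has the required slices by base change.
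\end{proof}

The deduction of local duality from such a diagonal class is classical in spirit; abstract versions appear in \cite{Zav,Sch}. We give the direct argument.

\begin{proof}[Proof of Theorem \ref{thm:manifold}]
(b)$\Rightarrow$(a). Take $\fo$ from Lemma \ref{lem:local}. By \eqref{eq:proj},
\[
\RG(X,f^*(\cS\otimes\fo))\cong\cH(G,\fo[-n]\otimes\fo\otimes\cS)\cong\cH(G,\cS)[-n].
\]
This is the mechanism of the proof in \cite{PY4}.

(a)$\Rightarrow$(b). For $t\in T$, the arrows with source $t$ form a discrete free and proper $G$-space $Y$ whose quotient is a point. By \eqref{eq:proj}, the sheaf $\cS=\rho_{Y!}\Z$ satisfies $\cH(G,\cS\otimes F)\cong F_t$ for all $F$. Thus $\cH(G,\cS)\cong\Z$, while $\RG(X,f^*(\cS\otimes\fo))\cong(f_!\Z\otimes\fo)_t\cong\RG_c(W_t)$. Now (a) gives (b).

(b)$\Rightarrow$(c). We show that $\int$ is an $n$-orientation of $W$. Regard the class of Lemma \ref{lem:thom} as a morphism $\theta\colon\Z_\Delta\to\Z_{W\times W}[n]$. For open sets $U,V\subset W$ it induces maps
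\[
\Delta_!\colon H_c^j(U\cap V)\to H_c^{j+n}(U\times V),
\]
compatible with inclusions. The slice condition says that $p_{1!}\theta\colon\Z_W\to\Z_W$ is the identity. Hence $\Delta_!\colon H_c^j(U)\to H_c^{j+n}(U\times W)$, followed by integration over $W$, is the identity.

Let $y\in U$. Restricting $\theta$ to $U\times U$ and applying $p_{2!}$ gives a morphism from $\Z_U$ to the constant complex on $U$ with value $\RG_c(U)[n]$. Its germ at $y$ is a class $u\in H_c^n(U)$. On a sufficiently small open neighbourhood $V\subset U$ of $y$, the morphism agrees with the constant morphism $u$. For $\alpha\in H_c^j(V)$ we therefore have $\Delta_!\alpha=\pm u\times\alpha$ in $H_c^{j+n}(U\times V)$. Passing to $U\times W$ and integrating, we find that the image of $\alpha$ in $H_c^j(U)$ is $\pm(\int\alpha)\,u$.

In particular, this image vanishes if $\int\alpha=0$. Moreover, the slice of $\theta$ over $y$ is supported at $y$, and so gives a class in $H_c^n(V)$ of integral $1$. This proves \eqref{eq:orient}.

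(c)$\Rightarrow$(b). Cover $X$ by finitely many product charts $O\times S$ with $O$ oriented. For $b$ sufficiently negative, the closure of each $B_b(x)$ lies in a slice $O\times\{s\}$ of one of these charts. Given $x$, choose neighbourhoods $V\subset U$ of $x$ in that slice which satisfy \eqref{eq:orient}, with $U$ relatively compact in $B_b(x)$. For $a$ large and all $x'$ near $x$, the slice $O\times\{s'\}$ through $x'$ satisfies
\[
B_{b-a}(x')\subset V\times\{s'\}\subset U\times\{s'\}\subset B_b(x')\subset O\times\{s'\}.
\]
By compactness one value of $a$ works for all points of $X$. Applying powers of $\phi$, we see that every $B_m(x)$ has an orientation $\int_m$ for which the pair $B_{m-a}(x)\subset B_m(x)$ satisfies \eqref{eq:orient}.

The image $I_m$ of $H_c^\bullet(B_{m-a}(x))\to H_c^\bullet(B_m(x))$ is thus a copy of $\Z$ in degree $n$. The map $I_m\to I_{m+1}$ is onto, because $\int_{m+1}$ is surjective on $H_c^n(B_{m-a}(x))$. So it is an isomorphism, and the unstable set $W$ of $x$ has $H_c^\bullet(W)=\varinjlim I_m\cong H_c^\bullet(\R^n)$.
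\end{proof}

\section{A solenoid of trees}\label{sec:tree}

We now prove Theorem \ref{D}. The space is an inverse limit of glued self-similar tiles, in the manner of \cite{AP} and of the gasket example in \cite[Example 3]{Wie}. The idea is that the substitution triples the number of tiles but only doubles lengths. Homology sees the first factor and Čech cohomology sees the second.

\subsection{Construction}

Start with the oriented edge $[0,1]$. Cut it at its centre $c$, and attach at $c$ a new edge, oriented outwards, of the same length as the two halves. Repeat this on all edges indefinitely, and let $D$ be the metric completion of the union. It is a compact $\R$-tree with initial point $0$ and terminal point $1$. It is the union of three copies of itself scaled by $1/2$, which meet only at $c$: a copy $D^L$ from $0$ to $c$, a copy $D^R$ from $c$ to $1$, and a copy $D^H$ starting at $c$. Iterating gives a subdivision into $3^k$ \emph{pieces of level $k$}.

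Take four copies $D_{ij}$ of $D$, for $i,j\in\{0,1\}$, with centres $c_{ij}$. Identify all four initial points and the terminal points of $D_{00}$ and $D_{10}$ to one point $v$. Call the resulting space $Y$, and give it the path metric. Define $g\colon Y\to Y$ by the canonical similarities
\[
D^L_{ij}\to D_{i0},\qquad D^R_{ij}\to D_{0j},\qquad D^H_{ij}\to D_{11}.
\]
This is a well defined $2$-Lipschitz surjection, and $g^{-1}(v)$ consists of $v$ and the four centres. Put
\[
X=\{(x_k)_{k\ge0}\in Y^{\mathbb N}:g(x_{k+1})=x_k\},\qquad\phi(x_0,x_1,\dots)=(g(x_0),x_0,x_1,\dots).
\]

There are six branches of $Y$ at $v$, which we sort into three \emph{kinds}. Kind $0$ consists of the initial branches of $D_{00}$ and $D_{01}$, kind $1$ of the initial branches of $D_{10}$ and $D_{11}$, and kind $2$ of the terminal branches of $D_{00}$ and $D_{10}$. Below, $B(y,r)$ denotes a closed ball in $Y$.

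\begin{lemma}\label{lem:fold}
There is $r_0>0$ with the following property. For all $y\in Y$ and $0<r\le r_0$, the set $A=g(B(y,r/2))$ is an $\R$-tree on which $g$ doubles distances, and $g(A)=g(B(g(y),r))$.
\end{lemma}

\begin{proof}
Small balls in $Y$ are $\R$-trees, and $g$ doubles distances on those which miss $v$. The three pieces meeting at a centre are sent to branches of three different kinds. Near $v$ the map $g$ preserves kinds. It sends the two branches of each kind to a single branch, by the same map once both are viewed inside $D$.

It follows that $A=B(g(y),r)$ if this ball misses $v$. Otherwise $A$ is the part of this ball in three branches, one of each kind, one of which contains $g(y)$. These three branches have distinct images, so $g$ doubles distances on $A$. The part of the ball in an omitted branch is identified by $g$ with a subset of the part in the retained branch of the same kind. This gives the last assertion.
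\end{proof}

\begin{proposition}\label{prop:smale}
The system $(X,\phi)$ is a mixing Smale space with totally disconnected stable sets. Its unstable sets are $\R$-trees, and in particular are contractible.
\end{proposition}

\begin{proof}
Wieler's theorem \cite[Theorem A]{Wie}, with her constants $K=1$ and $\gamma=1/2$, says that $X$ is a Smale space with totally disconnected stable sets provided that
\[
d(g(y),g(y'))\le\tfrac12d(g^2(y),g^2(y')),\qquad g(B(g(y),r))\subset g^2(B(y,r/2))
\]
whenever $d(y,y')$ and $r$ are below a fixed constant. Both conditions follow from Lemma \ref{lem:fold}. Each nonempty open subset of $Y$ contains a piece of some level, and $g^3(D_{ij})=Y$. So some power of $g$ maps it onto $Y$, and $\phi$ is mixing.

We have $x\sim_ux'$ if and only if $d(x_k,x'_k)\to0$. In that case the nondecreasing sequence $2^kd(x_k,x_k')$ is eventually constant, by Lemma \ref{lem:fold}. Its limit $d^u(x,x')$ defines a metric on each unstable set. For $r\le r_0$, the closed $d^u$-ball of radius $r$ about $x$ is
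\[
\varprojlim_k B(x_k,2^{-k}r)=\varprojlim_kA_k,\qquad A_k=g(B(x_{k+1},2^{-k-1}r)).
\]
By Lemma \ref{lem:fold}, $g$ maps $A_{k+1}$ onto $A_k$ and doubles distances. So this ball is isometric to the compact $\R$-tree $A_0$. Such balls form a neighbourhood base of $x$ in its local unstable set, so $d^u$ induces the intrinsic topology. Since $\phi$ doubles $d^u$, closed balls of all radii are $\R$-trees, and hence so is the whole unstable set.
\end{proof}

\subsection{Groupoid homology}

Call $x\in X$ a \emph{vertex} if $x_0=v$. If instead $x_0\in D_{ij}\setminus\{v\}$, each $x_k$ lies in a unique piece of level $k$. The inverse limit of these pieces is an isometric copy of $D$ in the unstable set of $x$, which we call a \emph{tile of type $ij$}. Tiles meet only at vertices. By the description of $A_0$, exactly three tiles meet at each vertex, through branches of the three kinds. As an unstable set is an $\R$-tree, the incidence graph of its vertices and tiles is a simplicial tree.

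Take for $T$ the stable set of the fixed point $(v,v,\dots)$. The local stable sets are neighbourhoods in the fibres of $x\mapsto x_0$ \cite[Section 3]{Wie}. So
\[
\Omega=\{x:x_0=v\},\qquad\Omega_{ij}=\{x:x_0=c_{ij}\},\qquad\Omega'=\textstyle\bigsqcup_{i,j}\Omega_{ij}
\]
are compact open subsets of $T$. For $a=0,1,2$, let $\iota_a\colon\Omega\to\Omega'$ send a vertex to the centre of the tile adjacent to it through a branch of kind $a$. These maps are bijections onto
\begin{equation}\label{eq:images}
\Omega_{00}\cup\Omega_{01},\qquad\Omega_{10}\cup\Omega_{11},\qquad\Omega_{00}\cup\Omega_{10},
\end{equation}
respectively. If two points agree in a sufficiently high coordinate $k+1$, their unit $d^u$-balls are identified through the coordinate $k$. This identification is the stable holonomy, and it preserves vertices, centres and kinds. Hence the graphs of the $\iota_a$ are compact open bisections of $G$.

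\begin{proposition}\label{prop:homology}
We have $H_0(G,\Z)\cong\Z[1/3]$ and $H_k(G,\Z)=0$ for $k\ne0$.
\end{proposition}

\begin{proof}
The simplicial chain complexes of the incidence trees are the stalks of a two-term resolution of $\Z$ by $G$-sheaves. Its terms are $\rho_{Z!}\Z$ for the free and proper $G$-spaces $Z$ of edges and of nodes, whose quotients are $\Omega\times\{0,1,2\}$ and $\Omega\sqcup\Omega'$. By \eqref{eq:proj}, $H_\bullet(G,\Z)$ is the homology of
\[
C(\Omega,\Z)^3\to C(\Omega,\Z)\oplus C(\Omega',\Z),\qquad(h_a)_a\mapsto\Bigl(-\sum_ah_a,\ \sum_a\iota_{a*}h_a\Bigr),
\]
placed in degrees $1$ and $0$.

An element of the kernel defines a flow without sources on each incidence tree. Such a flow vanishes on any finite subtree attached to the rest at a single node. If $x\in\Omega'$ has $x_k\in D_{11}$ for some $k$, its tile lies in the image under $\phi^k$ of a tile of type $11$. That image is a finite union of tiles, attached to the rest of the unstable set at one vertex. So all $\iota_{a*}h_a$ vanish at $x$. Such points are dense in $\Omega'$ because $g^3(D_{11})=Y$. Therefore $H_1(G,\Z)=0$.

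The group $H_0(G,\Z)$ is generated by the classes of the cylinder sets $\{x:x_k=y\}\subset\Omega'$. If $y\in D_{ij}$, moving within the images under $\phi^k$ of tiles gives a bisection from this cylinder onto $\phi^k\Omega_{ij}$. So the classes $e^k_{ij}=[\phi^k\Omega_{ij}]$, $k\ge0$, generate. Put $s^k=[\phi^k\Omega]$. From \eqref{eq:images} we get
\[
s^k=e^k_{00}+e^k_{01}=e^k_{10}+e^k_{11}=e^k_{00}+e^k_{10},
\]
hence $e^k_{01}=e^k_{10}$ and $e^k_{00}=e^k_{11}$. Splitting cylinders according to the next coordinate gives
\[
e^k_{10}=e^{k+1}_{10}+e^{k+1}_{11}=s^{k+1},\qquad e^k_{11}=\sum_{i,j}e^{k+1}_{ij}=2s^{k+1}.
\]
Thus the $s^k$ generate and satisfy $s^k=3s^{k+1}$, so $H_0(G,\Z)$ is a quotient of $\Z[1/3]$.

Putnam's Lefschetz formula \cite[Theorem 6.1.1]{Put14} expresses the number of fixed points as an alternating sum of traces on $H^s_\bullet(X,\phi)\otimes\Q$. Since $\phi$ has a fixed point, \eqref{eq:compare} gives $H_0(G,\Z)\otimes\Q\ne0$. Every proper quotient of $\Z[1/3]$ is torsion, so $H_0(G,\Z)\cong\Z[1/3]$.
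\end{proof}

\subsection{Comparison with Čech cohomology}

\begin{theorem}\label{thm:tree}
The mixing Smale space $(X,\phi)$ has contractible unstable sets. Its stable homology is $\Z[1/3]$, concentrated in degree $0$, while
\[
\check H^0(X)\cong\Z,\qquad\check H^1(X)\cong\Z[1/2]\oplus\Z,\qquad\check H^k(X)=0\quad(k\ge2).
\]
There are no integer $n$ and sheaf $o$ locally isomorphic to $\Z$ such that $H^s_k(X,\phi)\cong H^{n-k}(X,o)$ for all $k$.
\end{theorem}

\begin{proof}
The first assertions are Propositions \ref{prop:smale} and \ref{prop:homology}, together with \eqref{eq:compare}. The space $Y$ deformation retracts onto the wedge of the loops $\alpha\subset D_{00}$ and $\beta\subset D_{10}$. In homology, $g_*\alpha=2\alpha$ and $g_*\beta=\beta+\alpha$. In the basis $\alpha$, $\beta-\alpha$, the map $g_*$ is diagonal with entries $2$ and $1$. Continuity of Čech cohomology now gives the stated groups.

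For the last claim, it suffices to find a group $H^j(X,o)$ which is neither $0$ nor $\Z[1/3]$. If $o$ is constant, take $H^0(X,o)=\Z$. Otherwise $H^0(X,o)=0$, as $X$ is connected. The sequence $0\to o\xrightarrow{2}o\to\Z/2\to0$ then embeds $H^0(X,\Z/2)=\Z/2$ into $H^1(X,o)$.
\end{proof}

\begin{remark}
The untwisted comparison also fails rationally, since the total ranks are $1$ and $3$. Theorem \ref{thm:acyclic} applies to this example, and gives $H^0(X,f^!\Z)\cong\Z[1/3]$.
\end{remark}

\end{document}
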